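\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ac}{\mathsf{a}}
\newcommand{\ob}{\mathsf{o}}
\newcommand{\dg}{^\circ}

\newcommand{\pentpath}{(90:.8507)--(162:.8507)--(234:.8507)--(306:.8507)--(18:.8507)--cycle}
\newcommand{\rosette}{\draw[rotate=180] \pentpath;
  \foreach \ang in {0,72,144,216,288}
    {\draw[rotate=\ang,shift={(0,1.3764)}] \pentpath;}}
\newcommand{\sectorpoints}{
  \coordinate (O) at (0,0);         \coordinate (B) at (6.854,0);
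  \coordinate (C) at (5.545,4.029); \coordinate (D) at (4.236,0);
  \coordinate (M) at (2.118,1.539); \coordinate (F) at (4.736,1.539);
  \coordinate (G) at (6.045,2.490); \coordinate (H) at (4.236,3.078);
  \coordinate (I) at (2.618,0);     \coordinate (J) at (5.545,0.951);
  \coordinate (K) at (3.736,1.539); \coordinate (L) at (1.309,0.951);}
\newcommand{\kdpair}[1]{
  \draw[fill=#1] (0,0)--(1,0)--(.5,.363)--(.309,.951)--cycle;
  \draw[fill=#1] (1,0)--(1.618,0)--(1.309,.951)--(.5,.363)--cycle;}

\begin{document}

\title[A Short Proof of the Discontinuity of the IDS]{A Short Proof of the
Discontinuity of the Integrated Density of States for Penrose Tile Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Embree, Fillman, and Mei showed, with the help of numerically computed
eigenfunctions, that the integrated density of states is discontinuous for the
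Laplacians on the boat--star, Robinson triangle, rhombus, and kite--dart tilings.
We give a short proof by hand. In each case an alternating sum around a closed
chain of tiles telescopes, and three of the four chains are located by cutting
one triangle into thirteen pieces. The argument also applies to the
Ammann--Beenker tiling, and it recovers the known lower bounds on the jumps for
the boat--star and triangle tilings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prologue}
A quantum particle hopping between the tiles of a Penrose tiling can be trapped
on finitely many of them. Since every patch of the tiling recurs throughout the
plane, one trap forces a positive proportion of all states to have the same
energy. For the rhombus tiling such states have been known since the 1980s; see
Fujiwara, Arai, Tokihiro, and Kohmoto \cite{FATK}. Their relation to jumps of the
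integrated density of states (IDS) was established in general by Klassert, Lenz,
and Stollmann \cite{KLS}.

Damanik, Embree, Fillman, and Mei \cite{DEFM} proved that the IDS jumps for four
versions of the Penrose tiling and for the Ammann--Beenker tiling. Maz\'a\v{c}
\cite{Mazac} then computed exact frequencies for several of their patches. The
four Penrose tilings are mutually locally derivable, but this does not allow one
to transfer the result from one to another: He and Li \cite{HeLi} have recently
shown that every polygonal tiling is mutually locally derivable with one that has
no finitely supported eigenfunction.

The eigenfunctions in \cite{DEFM} were found numerically and are specified by
pictures, one tiling at a time. For rhombi and for kites and darts, the argument
consists of eigenvectors computed on patches of $745$ and $460$ tiles. Our aim is
to replace these computations by one elementary identity, whose hypothesis
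follows directly from the substitution rules.

\subsection{Setting and Results}
Two tiles of a tiling are \emph{neighbors} if they have at least one edge in
common. We use the same symbol for a tile and for its indicator function on the
set of tiles. The adjacency operator and the Laplacian are then given by
\[
\calA T=\text{the sum of the neighbors of }T,\qquad
\Delta T=\deg(T)\,T-\calA T,
\]
where $\deg(T)$ is the number of neighbors of $T$.

Let $\calV_n$ be the set of tiles contained in $[-n,n]^2$, let $\Delta_n$ be the
Laplacian of the graph induced on $\calV_n$, and let $\nu_n$ give mass
$1/\#\calV_n$ to each eigenvalue of $\Delta_n$, counted with multiplicity. For the
tilings below, $\nu_n$ converges weakly to a measure $\nu$ that depends only on
the substitution \cite{LS}. The IDS is $k(E)=\nu((-\infty,E])$, so that
$k(E+)-k(E-)=\nu(\{E\})$. Put $\varphi=(1+\sqrt5)/2$.

The following is the main theorem of \cite{DEFM}, with the energies specified.

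\begin{theorem}\label{t:main}
The IDS is discontinuous
\begin{enumerate}
\item[(a)] at $E=4$ for every boat--star tiling;
\item[(b)] at $E=2$ and $E=4$ for every Robinson triangle tiling;
\item[(c)] at $E=6$ for every Penrose rhombus tiling;
\item[(d)] at $E=6-\varphi$ and $E=5+\varphi$ for every kite--dart tiling.
\end{enumerate}
\end{theorem}

Parts (a)--(d) are proved in Sections~\ref{s:boat}--\ref{s:kite}. The same
constructions give two further results of \cite{DEFM}, which are not needed for
Theorem~\ref{t:main}.

\begin{theorem}\label{t:AB}
The IDS of the Ammann--Beenker tiling is discontinuous at $E=6$.
\end{theorem}

\begin{theorem}\label{t:quant}
The jump in Theorem~\ref{t:main}(a) is at least $(65-29\sqrt5)/10$, and each jump
in Theorem~\ref{t:main}(b) is at least $(65-29\sqrt5)/20$.
\end{theorem}

\begin{remark} We indicate what is taken from earlier work.
\begin{enumerate}
\item[(a)] The boat--star, triangle, and Ammann--Beenker eigenfunctions below are
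those of \cite{DEFM}, where the boat--star cancellation is also checked on a
figure. The Ammann--Beenker cancellation is spelled out in \cite{HeLi}. Our
kite--dart eigenfunctions match the description of the numerical ones in
\cite{DEFM}. What we add is the derivation, in which it suffices to list the
neighbors of one or two typical tiles. Our figures are only illustrations.
\item[(b)] Alternating signs on an even cycle are a classical source of the
eigenvalue $-2$ of line graphs \cite{Doob} and of flat bands \cite{Mielke}.
Lemmas~\ref{l:ring} and \ref{l:chain} are forms of this idea. Strings of rhombi
with three-edge vertices already appear in \cite{FATK}, and we do not claim that
our rhombus eigenfunction is new.
\item[(c)] We do not reprove the lower bounds on the sizes of the Ammann--Beenker
jumps, which form a separate theorem in \cite{DEFM}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

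\subsection{Substitution Tilings}
Each of the five substitutions defines a family of tilings, which it maps into
itself. Rescaling does not affect $\Delta$, so we omit it when convenient. We use
the standard \emph{repetitivity} property: if $P$ is a finite patch of one tiling
in the family, then there is $r>0$ such that, in every tiling of the family, every
square of side $r$ contains a congruent copy of $P$. See \cite[Chapter~10]{GS} and
\cite[Chapter~6]{BG}. The next lemma is well known; compare \cite{KLS}.

\begin{lemma}\label{l:jump}
If $\Delta\psi=E\psi$ has a finitely supported solution $\psi\ne0$ on one tiling
of the family, then $\nu(\{E\})>0$ for every tiling of the family.
\end{lemma}

\begin{proof}
Let $P$ consist of the tiles in the support of $\psi$ and their neighbors, and
choose $r$ as above. Each copy of $P$ in $\calV_n$ carries an eigenfunction of
$\Delta_n$ with eigenvalue $E$, and there are at least $\lfloor 2n/r\rfloor^2$
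disjoint copies. If $a$ is the least area of a tile, then
$\#\calV_n\le 4n^2/a$. Since $\{E\}$ is closed, weak convergence gives
$\nu(\{E\})\ge\limsup_n\nu_n(\{E\})\ge a/r^2$.
\end{proof}

\subsection{Telescoping}
All of our eigenfunctions come from the following identity.

\begin{lemma}\label{l:ring}
Let $N$ be even, and let $f_j,g_j$ $(j\in\bbZ/N\bbZ)$ be finitely supported
functions such that
\[
(E-\Delta)f_j=g_{j-1}+g_j .
\]
Then $\psi=\sum_j(-1)^jf_j$ satisfies $\Delta\psi=E\psi$.
\end{lemma}

\begin{proof}
Each $g_j$ occurs twice in $(E-\Delta)\psi$, with opposite signs.
\end{proof}

A \emph{flag} of a polygon is a pair $(v,s)$, where $s$ is a side and $v$ is an
endpoint of $s$. The flags form a cycle of even length, in which consecutive flags
alternately share a side and a vertex. Thus Lemma~\ref{l:ring} applies to functions
indexed by flags whenever
\begin{equation}\label{e:flag}
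(E-\Delta)f_{v,s}=g_v+g_s,
\end{equation}
with $g_v$ depending only on $v$ and $g_s$ only on $s$.

\section{Boats and Stars}\label{s:boat}

\subsection{Basics}
The boat--star tiles \cite[Section~10.3]{GS} have edges of length one. They are
the regular pentagon (in three colors), the diamond, the boat, and the star. The
angles of the last three, in degrees and in cyclic order, are
\[
(36,144,36,144),\quad(36,252,36,252,36,144,144),\quad(36,252,\dots,36,252).
\]
Call a $36\dg$ corner a \emph{spike}. No corner is smaller, so a $36\dg$ gap
between two tiles is filled by exactly one spike. The corners next to a spike
measure at least $144\dg$.

We need just one part of the substitution rule. A pentagon of any color, once
enlarged by $\varphi^2$, contains six pentagonal tiles: one in each corner, and a
central one sharing an edge with each of those. They leave uncovered a triangular
\emph{notch} at the middle of each side, with legs of length one and apex angle
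$36\dg$.

\subsection{Ring Modes}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
One substitution turns a pentagon into a central pentagon $Q$ with a pentagon
$Q_s$ attached to each side $s$. Substitute again. For each flag $(v,s)$ of $Q$,
let $p_{v,s}$ be the corner pentagon of $Q_s$ at $v$. It borders the following
tiles (Figure~\ref{f:boat}):
\begin{itemize}
\item $q_v$, the corner pentagon of $Q$ at $v$;
\item $d_s$, the tile whose spike fills the notch of $Q_s$ on $s$;
\item $m_s$, the central pentagon of $Q_s$;
\item $t_v$, the tile whose spike fills the gap left by the three pentagons at $v$.
\end{itemize}
These four tiles are distinct. Indeed, $q_v$ and $m_s$ are different pentagons,
the other two have spikes, and $d_s$ does not reach $v$ because it lies in the hole
formed by the two notches on $s$, which is enclosed by four pentagons.

Let $vx$ be the edge of $p_{v,s}$ along the spike of $t_v$. The one edge of
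$p_{v,s}$ not yet accounted for joins $x$ to the apex of another notch of $Q_s$.
Both $t_v$ and the tile filling that notch have a corner of at least $144\dg$ at
$x$. Since $108+2\cdot144>360$, they are the same tile. Hence $p_{v,s}$ has degree
four, and
\[
(4-\Delta)p_{v,s}=(q_v+t_v)+(d_s+m_s).
\]
This is \eqref{e:flag}. The ten tiles $p_{v,s}$ are distinct, so their alternating
sum is nonzero, and Lemmas~\ref{l:ring} and \ref{l:jump} apply.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.68,font=\scriptsize]
\foreach \rot in {0,72,144,216,288}{
  \begin{scope}[rotate=\rot,shift={(0,-3.6034)},rotate=180]
    \fill[black!18,rotate=144,shift={(0,1.3764)}] \pentpath;
    \fill[black!18,rotate=216,shift={(0,1.3764)}] \pentpath;
    \rosette
  \end{scope}}
\rosette
\node at (.7,-2.45) {$p_{v,s}$}; \node at (.81,-1.11) {$q_v$};
\node at (0,-1.8) {$d_s$};       \node at (0,-3.6) {$m_s$};
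\node at (2.1,-2.8) {$t_v$};
\fill (1.309,-1.802) circle (2.5pt); \node at (1.62,-1.68) {$v$};
\fill (1.618,-2.753) circle (2.5pt); \node at (1.58,-3.06) {$x$};
\end{tikzpicture}
\caption{The pentagons in $Q$ and in the five $Q_s$. The tiles $p_{v,s}$ are
shaded.}\label{f:boat}
\end{figure}

\section{Triangles}\label{s:tri}

\subsection{Basics}
The other three Penrose tilings are generated by Robinson's two cuts. Write
$\ac(XYZ)$ and $\ob(XYZ)$ for isosceles triangles with apex $X$, base $YZ$, and
apex angle $36\dg$ and $108\dg$, respectively. The order of $Y$ and $Z$ matters; in
\cite{DEFM} it is recorded by a color. With vertices labeled as in
\cite{Preshing}, the cuts are
\begin{align}
\ac(XYZ)&\to\ac(ZPY),\ \ob(PZX), & P&\in XY,\quad |XP|=|XY|/\varphi,\label{e:cutA}\\
\ob(XYZ)&\to\ac(YXR),\ \ob(RZX), & R&\in YZ,\quad |YR|=|YZ|/\varphi.\label{e:cutO}
\end{align}
A \emph{kite} is a triangle $\ac(XYZ)$ together with its mirror image in the
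\emph{axis} $XY$, and $X$ is its \emph{tip}. A \emph{dart} is formed from
$\ob(XYZ)$ in the same way.

We recall the standard description of the substitutions; see
\cite[Section~10.3]{GS} and \cite[Section~6.2]{BG}. Let $\calK_n$ be a kite--dart
tiling, with its tiles halved along their axes.
\begin{itemize}
\item Applying \eqref{e:cutA} to all acute triangles of $\calK_n$ gives a Robinson
triangle tiling $\calT_{n+1}$.
\item Each labeled triangle of $\calT_{n+1}$ is paired with its mirror image in its
base, and these pairs are the tiles of a rhombus tiling.
\item Applying \eqref{e:cutO} to all obtuse triangles of $\calT_{n+1}$ gives a
halved kite--dart tiling $\calK_{n+1}$.
\end{itemize}
All these tilings are edge-to-edge, and two tiles share at most one edge. Hence
$\Delta=3-\calA$ for triangles, and $\Delta=4-\calA$ for rhombi and for kites and
darts.

Follow one half-kite $\ac(OBC)$ of $\calK_0$ through five cuts, naming the new
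points as they appear (Figure~\ref{f:sector}):
\begin{equation}\label{e:table}
\begin{aligned}
\calT_1:\quad&\ac(CDB),\ \ob(DCO);\\
\calK_1:\quad&\ac(CDB),\ \ac(CDM),\ \ob(MOD);\\
\calT_2:\quad&\ac(BFD),\ \ob(FBC),\ \ac(MFD),\ \ob(FMC),\ \ob(MOD);\\
\calK_2:\quad&\ac(BFD),\ \ac(BFG),\ \ob(GCF),\ \ac(MFD),\\
             &\ac(MFH),\ \ob(HCF),\ \ac(OMI),\ \ob(IDM);\\
\calT_3:\quad&\ac(DJF),\ \ob(JDB),\ \ac(GJF),\ \ob(JGB),\ \ob(GCF),\\
             &\ac(DKF),\ \ob(KDM),\ \ac(HKF),\ \ob(KHM),\ \ob(HCF),\\
             &\ac(ILM),\ \ob(LIO),\ \ob(IDM).
\end{aligned}
\end{equation}

A \emph{sun} consists of five kites with a common tip. Suns occur: after
\eqref{e:cutO} is applied to $\calT_3$, the five triangles of $OBC$ at $D$ are
half-kites with tip $D$, and so are their mirror images in the axis $OB$. We may
therefore choose $\calK_0$ and $OBC$ so that \emph{$O$ is the center of a sun}, and
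we do so through Section~\ref{s:kite}. The sun consists of ten \emph{sectors}
congruent to $OBC$, and at every stage adjacent sectors are cut as mirror images of
each other.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.86,font=\scriptsize]
\begin{scope}
\sectorpoints
\fill[black!18] (B)--(F)--(D)--cycle;
\fill[black!18] (F)--(M)--(C)--cycle;
\draw (O)--(B)--(C)--cycle;
\draw (C)--(D)--(M)--(F)--(B);
\foreach \pt in {O,D,B} {\node[below] at (\pt) {$\pt$};}
\node[above] at (C) {$C$}; \node[above left] at (M) {$M$};
\node[above right] at (F) {$F$};
\end{scope}
\begin{scope}[shift={(8,0)}]
\sectorpoints
\draw[densely dashed] (O)--(I) (D)--(B)--(G) (L)--(H) (D)--(M)
                      (K)--(F)--(J) (F)--(C);
\draw (O)--(L) (I)--(M)--(K)--(D)--(F)--(H)--(K) (H)--(C) (F)--(G) (J)--(B);
\draw[line width=1.6pt] (L)--(I)--(D)--(J)--(G)--(C);
\foreach \pt in {K,F,J} {\fill (\pt) circle (2.8pt);}
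\foreach \pt in {O,I,D,B,J} {\node[below] at (\pt) {$\pt$};}
\foreach \pt in {L,M,H,K} {\node[above left] at (\pt) {$\pt$};}
\node[above] at (C) {$C$}; \node[right] at (G) {$G$};
\node at (5.2,1.539) {$F$};
\end{scope}
\end{tikzpicture}
\caption{One sector of $\calT_2$ (left) and of $\calT_3$ (right, with bases
dashed). The shaded tiles, the dots, and the heavy path are used for parts (b),
(c), and (d) of Theorem~\ref{t:main}, respectively.}\label{f:sector}
\end{figure}

\subsection{Ring Modes}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
In $\calT_2$, the triangles $\ac(BFD)$ and $\ob(FMC)$ both border $\ac(MFD)$ and
$\ob(FBC)$. The third neighbor of each is its own mirror image, in $OB$ and in $OC$
respectively. Their twenty copies in the sun therefore form a cyclic sequence in
which consecutive tiles alternately lie in one sector and are mirror images.

Let $T$ be one of the twenty, $T'$ its neighboring mirror image, and $h$, $h'$ the
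sums of the copies of $\ac(MFD)$ and $\ob(FBC)$ in their respective sectors. Then
$\calA T=h+T'$ and $\calA T'=h'+T$, so
\[
(4-\Delta)T=h+(T+T'),\qquad(2-\Delta)(T+T')=h+h'.
\]
Apply Lemma~\ref{l:ring} to the twenty tiles for $E=4$, and to the ten pairs
$T+T'$ for $E=2$. Both alternating sums are nonzero, so Lemma~\ref{l:jump} applies.
\end{proof}

\section{Rhombi}

Call a vertex \emph{trivalent} if exactly three tiles meet there.

\begin{lemma}\label{l:chain}
In an edge-to-edge tiling by parallelograms, let $T_j$ $(j\in\bbZ/N\bbZ$, $N$ even$)$
be distinct tiles and $v_j$ trivalent vertices such that $v_{j-1}$ and $v_j$ are
opposite corners of $T_j$. Then $\sum_j(-1)^jT_j$ is an eigenfunction of $\Delta$
with eigenvalue $6$.
\end{lemma}

\begin{proof}
Let $g_j$ be the sum of the three tiles at $v_j$. Two edges of $T_j$ end at
$v_{j-1}$ and the other two at $v_j$, so
$(6-\Delta)T_j=2T_j+\calA T_j=g_{j-1}+g_j$. Apply Lemma~\ref{l:ring}.
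\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Pair the triangles of $\calT_3$ into rhombi. The points $K$, $F$, $J$ are interior
to $OBC$, so \eqref{e:table} lists all triangles that contain them. Grouping these
by their bases shows that all three points are trivalent:
\begin{align*}
K:\quad&\{DKF,HKF\},\ \{KDM\},\ \{KHM\};\\
F:\quad&\{DKF,HKF\},\ \{DJF,GJF\},\ \{GCF,HCF\};\\
J:\quad&\{DJF,GJF\},\ \{JDB\},\ \{JGB\}.
\end{align*}
The bases $KF$ and $JF$ are diagonals of rhombi. The base of $\ob(KHM)$ lies on
$OC$, so its rhombus has $K$ and the mirror image of $K$ in $OC$ as opposite
corners. Likewise, the rhombus of $\ob(JDB)$ joins $J$ to its mirror image in $OB$.
Going around the ten sectors, we obtain a closed chain of thirty distinct rhombi:
two inside each sector and one across each boundary between sectors. Apply
Lemmas~\ref{l:chain} and \ref{l:jump}.
\end{proof}

\section{Kites and Darts}\label{s:kite}

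Here we use the flags of a decagon, the outline of Conway's cartwheel
\cite{Gardner}.

\begin{lemma}\label{l:decagon}
There is a decagon $\Pi$, with all angles equal to $144\dg$, whose sides are axes
of kites of $\calK_3$.
\end{lemma}

\begin{proof}
Remove $\ob(LIO)$, $\ob(JDB)$, and $\ob(JGB)$ from $OBC$. The remaining hexagon
$LIDJGC$ has angles $72\dg$ at $L$ and $C$, and $144\dg$ at $I$, $D$, $J$, and $G$.
Let $\Pi$ be its union with its mirror image in $OC$. The sides $IL$, $DJ$, $GJ$
are the axes of $\ac(ILM)$, $\ac(DJF)$, $\ac(GJF)$. The sides $ID$ and $GC$ become
axes of kites when \eqref{e:cutO} is applied to $\ob(IDM)$ and $\ob(GCF)$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[font=\scriptsize]
\begin{scope}[scale=1.9]
\kdpair{black!25}
\draw (1.309,.951)--(.5,1.539)--(.309,.951);
\begin{scope}[yscale=-1]
\kdpair{black!8}
\draw (1.309,.951)--(.5,1.539)--(.309,.951);
\end{scope}
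\draw[line width=1.6pt] (0,0)--(1.618,0);
\node[left] at (0,0) {$X$};          \node[right] at (1.618,0) {$Y$};
\node[right] at (1.309,.951) {$Z$};  \node[left] at (.309,.951) {$P^*$};
\node at (1.06,.12) {$P$};           \node at (.39,.3) {$R$};
\node at (.7,.95) {$c_s$};           \node at (.7,-.95) {$\tilde c_s$};
\end{scope}
\begin{scope}[shift={(8,0)},scale=.8]
\foreach \rot/\sg in {0/-1,36/1,72/-1,108/-1,144/1,180/1,216/-1,252/1,288/1,324/-1}{
  \begin{scope}[rotate=\rot,shift={(0,-2.490)},xscale=\sg,shift={(-.809,0)}]
    \kdpair{black!25}
    \begin{scope}[yscale=-1]\kdpair{black!8}\end{scope}
    \draw[line width=1.4pt] (0,0)--(1.618,0);
  \end{scope}}
\end{scope}
\end{tikzpicture}
\caption{Tiles of $\calK_4$ along one side $s=XY$ (left) and around $\Pi$ (right).
The tiles $u_{v,s}$ are dark and the tiles $w_{v,s}$ are light.}\label{f:kite}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
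We describe $\calK_4$ along a side and at a vertex of $\Pi$ (Figure~\ref{f:kite}).

\emph{Along a side.} Let $\ac(XYZ)$ be either half of the kite of $\calK_3$ whose
axis is the side $s=XY$. The cuts \eqref{e:cutA} and \eqref{e:cutO} divide it into
$\ac(ZPY)$, $\ac(ZPR)$, and $\ob(RXP)$. The intermediate triangle $\ob(PZX)$ is
paired with its mirror image $\ob(P^*ZX)$, which is divided into $\ac(ZP^*R)$ and
$\ob(RXP^*)$. Thus $\calK_4$ contains the kite $ZYPR$ and the dart $XPRP^*$. These
two tiles share the edge $PR$, and both border the kite containing $\ac(ZP^*R)$,
along $RZ$ and $RP^*$ respectively. The other two edges of each tile form a $72\dg$
corner at an endpoint of $s$, namely $Y$ for the kite and $X$ for the dart. One of
these edges lies on $s$ and is shared with the tile's mirror image. The other is a
long edge.

In this way each flag $(v,s)$ determines two tiles with a $72\dg$ corner at $v$.
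Call the one on the inner side of $s$ $u_{v,s}$ and the outer one $w_{v,s}$. Let
$c_s$ and $\tilde c_s$ be the inner and outer copies of the kite containing
$\ac(ZP^*R)$.

\emph{At a vertex.} Let the sides $s$ and $s'$ meet at $v$. The tiles $u_{v,s}$ and
$u_{v,s'}$ fill the interior angle of $144\dg$, so they are neighbors. The tiles
$w_{v,s}$ and $w_{v,s'}$ leave a gap of $72\dg$ between two long edges. The only
corners smaller than this are the $36\dg$ corners of darts, each of which lies
between a long and a short edge. Two darts filling the gap would share a short
edge, and their $216\dg$ corners would overlap at its other end. So the gap is
filled by a single tile $d_v$.

\emph{The identity.} If $v'$ is the other endpoint of $s$, we have shown that
\begin{align*}
\calA u_{v,s}&=w_{v,s}+u_{v',s}+c_s+u_{v,s'},\\
\calA w_{v,s}&=u_{v,s}+w_{v',s}+\tilde c_s+d_v.
\end{align*}
Let $t^2=t+1$ and put $f_{v,s}=u_{v,s}+t\,w_{v,s}$. Since
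$6-t-\Delta=\calA+2-t$ and $1+t(2-t)=t$, we obtain
\[
(6-t-\Delta)f_{v,s}
=\bigl(u_{v,s}+u_{v,s'}+t\,d_v\bigr)
+\bigl(f_{v,s}+f_{v',s}+c_s+t\,\tilde c_s\bigr).
\]
The first bracket depends only on $v$ and the second only on $s$, so this is
\eqref{e:flag}. The alternating sum of the $f_{v,s}$ is nonzero, because the twenty
kites $ZYPR$ lie in different half-kites of $\calK_3$ and cannot cancel. Taking
$t=\varphi$ and $t=1-\varphi$, Lemmas~\ref{l:ring} and \ref{l:jump} give jumps at
$6-\varphi$ and $5+\varphi$. This completes the proof of Theorem~\ref{t:main}.
\end{proof}

\section{Ammann--Beenker}

The Ammann--Beenker tiling is an edge-to-edge tiling by squares and $45\dg$ rhombi.
Of its six vertex configurations \cite[Chapters~6 and~7]{BG}, one is a star of
eight rhombi, and the only one with two $135\dg$ corners consists of two rhombi and
a square.

\begin{proof}[Proof of Theorem~\ref{t:AB}]
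Consecutive rhombi of an eightfold star have $135\dg$ corners at the outer end of
their common edge, so that vertex is trivalent. Apply Lemma~\ref{l:chain} to the
eight rhombi, and then Lemma~\ref{l:jump}.
\end{proof}

\section{Sizes of the Jumps}

In these tilings every patch has a frequency, which depends only on the family
\cite[Chapter~6]{BG}. If eigenfunctions with eigenvalue $E$ and disjoint supports
of bounded diameter occur at a rate of $\rho$ per tile, the proof of
Lemma~\ref{l:jump} gives $\nu(\{E\})\ge\rho$. We also use the tile frequencies,
which are the entries of the Perron--Frobenius eigenvector of the substitution
matrix. Pentagons make up the fraction $\varphi/\sqrt5$ of a boat--star tiling (the
matrix and vector are displayed in \cite[Section~3.1]{DEFM}), and kites outnumber
darts by the factor $\varphi$.

\begin{proof}[Proof of Theorem~\ref{t:quant}]
Section~\ref{s:boat} places an eigenfunction inside every twice-substituted
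pentagon. Two substitutions multiply the number of tiles asymptotically by
$\varphi^8$, so the jump is at least $\varphi^{-7}/\sqrt5=(65-29\sqrt5)/10$.

For triangles, let $\sigma$ be the number of suns per tile in a kite--dart tiling,
and scale $\calK_0$ to have one tile per unit area. Each round of cuts multiplies
the density of triangles by $\varphi$, so $\calK_n$ has density $\varphi^{2n}$ and
$\calT_2$ has density $2\varphi^3$. By \eqref{e:table} and \eqref{e:cutO}, only tips
of kites of $\calK_3$ meet at $C$ and at $D$ within any half-kite $OBC$. Hence each
of the following points is the center of a sun of $\calK_3$.
\begin{itemize}
\item The point $D$ of a kite of $\calK_0$.
\item The $216\dg$ corner of a dart of $\calK_0$. It plays the role of $D$ in both
halves of the dart, which are copies of $\ob(DCO)$, and the role of $C$ in the two
kites that fill the remaining angle.
\item The center of a sun of $\calK_1$, since two substitutions leave only
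$\ac(OMI)$ at the tip $O$ of a half-kite.
\end{itemize}
These points are distinct: those of the first two kinds are corners of darts in
$\calK_1$, and only the second of these kinds are vertices of $\calK_0$. Therefore
$\sigma\varphi^6\ge1+\sigma\varphi^2$, that is, $\sigma\ge\varphi^{-4}/\sqrt5$.

Different suns of $\calK_0$ have no kite in common, and by Section~\ref{s:tri} each
contains an eigenfunction on $\calT_2$ for $E=2$ and for $E=4$. Each jump is thus at
least $\sigma/(2\varphi^3)\ge(65-29\sqrt5)/20$.
\end{proof}

\section{Questions and Open Problems}

The method constructs eigenfunctions but does not classify them, so it gives no
upper bounds on the jumps. For kites and darts, the finite-volume jumps in
\cite{DEFM} reach about $0.0244$, and a rough extrapolation of those data suggests
the following value.

\begin{question}
Are both jumps in Theorem~\ref{t:main}(d) equal to
$\varphi^{-6}/\sqrt5\approx0.0249$?
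\end{question}

The Ammann--Beenker bounds in \cite{DEFM} use computed eigenfunctions supported on
$64$, $104$, and $328$ tiles.

\begin{question}
Can these eigenfunctions be obtained from Lemma~\ref{l:ring} with each $f_j$
supported on only a few tiles?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG}
M.~Baake and U.~Grimm.
\newblock {\em Aperiodic Order. Vol.~1: A Mathematical Invitation}.
\newblock Cambridge University Press, Cambridge, 2013.

\bibitem{DEFM}
D.~Damanik, M.~Embree, J.~Fillman, and M.~Mei.
\newblock Discontinuities of the integrated density of states for Laplacians
associated with Penrose and Ammann--Beenker tilings.
\newblock arXiv:2209.01443, 2022.

\bibitem{Doob}
M.~Doob.
\newblock An interrelation between line graphs, eigenvalues, and matroids.
\newblock {\em J. Combin. Theory Ser. B}, 15:40--50, 1973.

\bibitem{FATK}
T.~Fujiwara, M.~Arai, T.~Tokihiro, and M.~Kohmoto.
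\newblock Localized states and self-similar states of electrons on a
two-dimensional Penrose lattice.
\newblock {\em Phys. Rev. B}, 37(6):2797--2804, 1988.

\bibitem{Gardner}
M.~Gardner.
\newblock Extraordinary nonperiodic tiling that enriches the theory of tiles.
\newblock {\em Sci. Amer.}, 236(1):110--121, 1977.

\bibitem{GS}
B.~Gr\"unbaum and G.~C. Shephard.
\newblock {\em Tilings and Patterns}.
\newblock W.~H. Freeman, New York, 1987.

\bibitem{HeLi}
B.~He and Y.~Li.
\newblock Tile Laplacians under mutual local derivability.
\newblock arXiv:2612.38823, 2026.

\bibitem{KLS}
S.~Klassert, D.~Lenz, and P.~Stollmann.
\newblock Discontinuities of the integrated density of states for random operators
on Delone sets.
\newblock {\em Comm. Math. Phys.}, 241(2-3):235--243, 2003.

\bibitem{LS}
D.~Lenz and P.~Stollmann.
\newblock An ergodic theorem for Delone dynamical systems and existence of the
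integrated density of states.
\newblock {\em J. Anal. Math.}, 97:1--24, 2005.

\bibitem{Mazac}
J.~Maz\'a\v{c}.
\newblock Patch frequencies in rhombic Penrose tilings.
\newblock {\em Acta Cryst. A}, 79:399--411, 2023.

\bibitem{Mielke}
A.~Mielke.
\newblock Ferromagnetic ground states for the Hubbard model on line graphs.
\newblock {\em J. Phys. A}, 24:L73--L77, 1991.

\bibitem{Preshing}
J.~Preshing.
\newblock Penrose tiling explained.
\newblock {\em Preshing on Programming} (blog), 2011.

\end{thebibliography}

\end{document}
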